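\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Energy quantization for a singular super-Liouville problem]{A short proof of energy quantization for a singular super-Liouville boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the energy quantization theorem of Jost, Zhou and Zhu for the super-Liouville boundary value problem on Riemann surfaces with conical singularities. We work directly with the weak limit of the curvature measures. A Pohozaev identity determines the atoms of this limit, and a concave truncation shows that blow-up can occur only at an atom. No bubbles, neck analysis or energy identity for the spinor are needed. The proof covers all cone angles and either sign of the boundary constant.
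\end{abstract}

\maketitle

\section{Introduction}

In conformally invariant variational problems, solutions of bounded energy may concentrate at points. The usual way to find out how much concentrates is to rescale, identify the resulting bubbles, and control the necks between them. If one only wants the value of the concentrated mass, it can be much easier to study a weak limit of measures. In this paper, we do so for the super-Liouville boundary problem.

Let $(M,\A,g)$ be a compact connected Riemann surface with boundary and with a spin structure. The conformal metric $g$ has conical singularities of divisor
$$\A=\sum_{j=1}^N\alpha_jq_j,\qquad \alpha_j>-1,$$
where $q_1,\dots,q_l$ lie in the interior $M^o$ and $q_{l+1},\dots,q_N$ lie on $\partial M$. For a function $u$, a spinor $\psi$ and a constant $c\in\R$, the {\bf super-Liouville functional} is
$$
E_B(u,\psi)=\int_M\Big\{\frac12|\nabla u|^2+K_gu+\la(\Dir_g+e^u)\psi,\psi\ra_g-e^{2u}\Big\}dv_g+\int_{\partial M}\{h_gu-ce^u\}d\sigma_g .
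$$
Here $K_g$ and $h_g$ are the Gaussian and geodesic curvatures and $\Dir_g$ is the Dirac operator. With $Q=\{q_1,\dots,q_N\}$, its Euler--Lagrange system under the chirality boundary condition reads
\begin{equation}\label{global}
\left\{
\begin{aligned}
-\Delta_gu&=2e^{2u}-e^u|\psi|_g^2-K_g &&\text{in } M^o\setminus Q,\\
\Dir_g\psi&=-e^u\psi &&\text{in } M^o\setminus Q,\\
\partial u/\partial n&=ce^u-h_g &&\text{on } \partial M\setminus Q,\\
B^{\pm}\psi&=0 &&\text{on } \partial M\setminus Q.
\end{aligned}
\right.
\end{equation}
The definitions are recalled in Section \ref{preli}.

When $\psi=0$, this is the Liouville equation. Its blow-up theory was developed in \cite{BM,LS,Li}, and in \cite{BT} for singular data. The coupled system was introduced in \cite{JWZ}. Its blow-up analysis was carried out on closed surfaces in \cite{JWZ,JWZZ1}, on surfaces with boundary in \cite{JWZZ2,JZZ1}, and on closed surfaces with conical singularities in \cite{JZZ2}.

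For the full problem \eqref{global}, with $\alpha_j>0$ and $c>0$, energy quantization is the main theorem of Jost, Zhou and Zhu \cite[Theorem 1.1]{JZZ3}. Our aim is to give a simpler proof. Let $\theta(p)$ be the total angle of $g$ at $p$. Thus $\theta(p)=2\pi(1+\alpha)$ in $M^o$ and $\theta(p)=\pi(1+\alpha)$ on $\partial M$, where $\alpha=\alpha_j$ if $p=q_j$ and $\alpha=0$ if $p\notin Q$.

\begin{thm}\label{main}
Let $(u_n,\psi_n)$ be solutions of \eqref{global} such that
$$\int_Me^{2u_n}dv_g\le C,\qquad \int_M|\psi_n|_g^4\,dv_g\le C,$$
and consider the signed measures
$$\K_n=(2e^{2u_n}-e^{u_n}|\psi_n|_g^2)\,dv_g+ce^{u_n}d\sigma_g$$
on $M$, the last term being carried by $\partial M$. Suppose that the blow-up set
$$\Sigma_1=\{p\in M:\ u_n(y_n)\to+\infty\text{ for some sequence }y_n\to p\}$$
is not empty. Then $\K_n(M)$ is positive and independent of $n$, and
\begin{equation}\label{values}
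\K_n(M)\in4\pi\N+2\pi\N+\sum_{j=1}^l4\pi(1+\alpha_j)\{0,1\}+\sum_{j=l+1}^N2\pi(1+\alpha_j)\{0,1\},
\end{equation}
where $\N=\{0,1,2,\dots\}$. More precisely, there is a subsequence whose blow-up set $\Sigma_1$ is finite, and along which $u_n\to-\infty$ locally uniformly in $M\setminus\Sigma_1$ and
\begin{equation}\label{conc}
\K_n\rightharpoonup\sum_{p\in\Sigma_1}2\theta(p)\,\delta_p .
\end{equation}
\end{thm}

The main difficulty is that $\K_n$ has no sign. A Pohozaev identity leaves two possibilities, $0$ and $2\theta(p)$, for the mass that concentrates at $p$. One must exclude a blow-up in which the positive and negative parts of $\K_n$ cancel. In \cite{JZZ3} this is done by computing the mass of a bubble and proving that the spinor has no energy on the necks. That route needs small energy regularity, decay estimates for the spinor, a removability theorem for singularities, the asymptotics of entire solutions, and a neck analysis in three rescaling regimes. Interior points are referred to \cite{JZZ2}. The recent papers \cite{LW,LZ} on related systems also obtain the positivity of the mass from an energy identity for the spinor.

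We replace these steps by two local statements. Let $D_r=\{x\in\R^2:|x|<r\}$ and $L_r=D_r\cap\{x_2=0\}$, and let $d\sigma$ be arc length on $L_1$. Near any point of $M$, a conformal chart, followed at the boundary by a reflection, turns \eqref{global} into (see Section \ref{loc})
\begin{equation}\label{local}
\left\{
\begin{aligned}
-\Delta v&=\mu:=(2U^2-U|\Psi|^2)\,dx+2cU\,d\sigma&&\text{in }D_1,\\
\Dir\Psi&=-U\Psi&&\text{in }D_1\setminus\{0\},
\end{aligned}
\right.
\end{equation}
where $U=|x|^\alpha e^v$ and $\alpha>-1$. At interior points $c$ is replaced by $0$. The energy measure of a solution is
$$\E=(U^2+|\Psi|^4)\,dx+|c|U\,d\sigma,\qquad\text{so that}\quad|\mu|\le3\E .$$
We consider regular solutions $(v_n,\Psi_n)$ of \eqref{local} which satisfy, for some constants $a_n$,
\begin{equation}\label{hyp}
\E_n(D_1)+\|v_n-a_n\|_{L^1(D_1)}\le C,\qquad \mu_n\rightharpoonup\mu_\infty,\qquad\E_n\rightharpoonup\E_\infty .
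\end{equation}
The \emph{blow-up value} is $m=\mu_\infty(\{0\})$. The first statement says that $m$ governs the behavior of $v_n$.

\begin{thm}\label{behavior}
Let $(v_n,\Psi_n)$ be regular solutions of \eqref{local} satisfying \eqref{hyp}.
\begin{itemize}
\item[(i)] If $m=0$, then $v_n-a_n$ is uniformly bounded in a neighborhood of $0$.
\item[(ii)] If $m>2\pi(1+\alpha)$, then $a_n\to-\infty$.
\end{itemize}
\end{thm}

The second says that one of these two cases always occurs.

\begin{thm}\label{value}
Let $(v_n,\Psi_n)$ be as in Theorem \ref{behavior}. Then $m=0$ or $m=4\pi(1+\alpha)$.
\end{thm}

Neither theorem assumes that $0$ is an isolated blow-up point, or that the solutions converge anywhere. The key step is Theorem \ref{behavior}(i), in which only the \emph{signed} mass is small. We deform the potential $w$ of $\mu_n$ to zero through the truncations $-\log(1-\lambda+\lambda e^{-w})$, $0\le\lambda\le1$, and carry the Brezis--Merle inequality from $\lambda=0$ to $\lambda=1$ by continuity.

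Several ingredients come from earlier work. Lemma \ref{BMlemma} and the idea of Theorem \ref{behavior}(ii) are due to Brezis and Merle \cite{BM}. The reflection of the spinor is that of \cite{JWZZ2}, and Lemma \ref{trunc} is a smooth form of Kato's inequality, cf.\ \cite{BP}. Proposition \ref{poho} is a cut-off version of the Pohozaev identities of \cite{JWZZ1,JZZ3}. We evaluate its quadratic term by symmetrizing the Green kernel. This device is familiar from the Euler equations \cite{De,Sc} and was applied to Liouville type equations by Ohtsuka and Suzuki \cite{OS}. The principle behind Theorem \ref{behavior}(i), that concentration of area requires concentration of curvature, appears in \cite{Ch} and \cite[Section 4.4]{CL}, where it is approached by isoperimetric inequalities and bubble trees.

The proof below is self-contained apart from the standard linear facts listed in Section \ref{preli}. It bypasses the removability theorem and the spinor energy identity of \cite{JZZ3}, which are of independent interest and are not reproved here.

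\section{Preliminaries}\label{preli}

In this section, we fix the geometric conventions and collect the linear estimates.

The metric $g$ is smooth on $M\setminus Q$. Each $p\in M$ is the center of a conformal chart onto $\overline{D}_1$, or onto $\overline{D}_1\cap\{x_2\ge0\}$ if $p\in\partial M$, in which
\begin{equation}\label{chart}
g=|x|^{2\alpha}e^{2\phi}|dx|^2 .
\end{equation}
Here $\phi$ is continuous, and smooth away from $0$, and $\alpha$ is the order of $g$ at $p$; see \cite{T}. We take the chart so small that it contains no point of $Q\setminus\{p\}$.

By a \emph{solution} of \eqref{global} we mean a pair $(u,\psi)$ which, away from $Q$, is $C^2$ in the interior and $C^1$ up to the boundary, and for which $u$ is bounded. This includes the regular solutions considered in \cite[Section 3]{JZZ3}. A condition of this kind is part of the problem, since a logarithmic singularity of $u$ at $q_j$ would change $\alpha_j$. For a sequence of solutions, the bound may depend on $n$.

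On $\R^2$ a spinor is a map into $\mathbb C^2$, and $\Dir=e_1\partial_1+e_2\partial_2$, where the $e_j$ are skew-Hermitian matrices with $e_je_k+e_ke_j=-2\delta_{jk}$. This operator is formally self-adjoint, and $\Dir(\chi\Psi)=\chi\Dir\Psi+\nabla\chi\cdot\Psi$, where the dot is Clifford multiplication. For a metric $g=e^{2\varphi}|dx|^2$ on a disk or a half disk, one has
\begin{equation}\label{conformal}
K_g=-e^{-2\varphi}\Delta\varphi,\qquad h_g=-e^{-\varphi}\partial_2\varphi\ \text{ on }L_1,\qquad
\Dir_g\psi=e^{-3\varphi/2}\Dir(e^{\varphi/2}\psi).
\end{equation}
The chirality boundary operators are $B^\pm=\frac12(I\pm\vec n\cdot G)$, where $\vec n$ is the outer unit normal and $G=ie_1e_2$. On the upper half plane $\vec n=-e_2$, so $B^\pm\Psi=0$ means
\begin{equation}\label{chiral}
\Psi=J\Psi,\qquad J=\pm ie_1 .
\end{equation}
The matrix $J$ is unitary, commutes with $e_1$ and anticommutes with $e_2$.

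The \emph{logarithmic potential} of a finite measure $\mu$ on $D_r$, $r\le1$, is the function $-\frac1{2\pi}\int\log|x-y|\,d\mu(y)$. We use three standard facts.

\begin{itemize}
\item[(L1)] Let $\mu=f\,dx+k\,d\sigma$ with $f\in L^t(D_r)$, $k\in L^t(L_r)$ and $t>1$. By the Sobolev and trace embeddings, $\mu$ is a bounded functional on $W^{1,2}(D_r)$, and its logarithmic potential lies in $W^{1,2}_{loc}(\R^2)$. By H\"older's inequality, the potential is continuous and is bounded on $D_1$ by $C_t(\|f\|_{L^t}+\|k\|_{L^t})$.

\item[(L2)] The interior $L^{4/3}$ estimate for $\Dir$ gives, with $C$ independent of $r$ by scaling,
$$\|\nabla\Psi\|_{L^{4/3}(D_{2r}\setminus D_r)}\le C\big(\|\Dir\Psi\|_{L^{4/3}(D_{4r}\setminus D_{r/2})}+\|\Psi\|_{L^4(D_{4r}\setminus D_{r/2})}\big).$$

\item[(L3)] Let $g_0$ be a smooth metric on $M$ and let $b\in L^2(M,g_0)$ have mean zero. Then the Neumann problem $-\Delta_{g_0}\zeta=b$, $\partial\zeta/\partial n=0$, has a solution with $\|\zeta\|_{C^0}+\|\zeta\|_{W^{2,2}}\le C\|b\|_{L^2}$.
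\end{itemize}

We also need the inequality of \cite[Theorem 1]{BM}, with a weight and a trace term.

\begin{lm}\label{BMlemma}
For each $\alpha>-1$ there are $s>1$, $\varepsilon>0$ and $C$ with the following property. Let $\delta\le\frac12$, and let $W\in C^0(\overline D_\delta)$ vanish on $\partial D_\delta$. If $-\Delta W\le\nu$ in $D_\delta$ for a measure $\nu\ge0$ with $\nu(D_\delta)\le3\varepsilon$, then
\begin{equation}\label{BMest}
\big\||x|^\alpha e^W\big\|_{L^{2s}(D_\delta)}+\big\||x|^\alpha e^W\big\|_{L^s(L_\delta)}\le C .
\end{equation}
\end{lm}

\begin{proof}
Choose $1<s<s_1$ with $s_1\alpha>-1$. Define $s_2$ by $\frac1s=\frac1{s_1}+\frac1{s_2}$, and put $3\varepsilon=\pi/s_2$. After increasing $\nu$, we may assume that $\hat\nu=s_2\nu/\pi$ is a probability measure. The logarithmic potential of $\nu$ is superharmonic, and nonnegative on $D_\delta$. By the maximum principle it is at least $W$ at every point of $D_\delta$. Jensen's inequality now gives
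$$e^{ks_2W(x)}\le\int_{D_\delta}|x-y|^{-k/2}\,d\hat\nu(y),\qquad k=1,2 .$$
We integrate over $L_\delta$ for $k=1$ and over $D_\delta$ for $k=2$. This bounds $e^W$ in $L^{s_2}(L_\delta)$ and in $L^{2s_2}(D_\delta)$. Since $|x|^\alpha$ belongs to $L^{s_1}(L_1)$ and to $L^{2s_1}(D_1)$, H\"older's inequality yields \eqref{BMest}.
\end{proof}

\section{The local problem}\label{loc}

In this section, we derive \eqref{local} and record some immediate consequences of \eqref{hyp}.

We call a distributional solution $(v,\Psi)$ of \eqref{local} \emph{regular} if $v\in W^{1,2}(D_1)\cap C^0(\overline D_1)$, $\Psi\in L^4(D_1)$, and on $D_1\setminus\{0\}$ both $v$ and $\Psi$ are continuous and are $C^1$ up to $L_1$ from either side. By H\"older's inequality, for $s>1$,
\begin{equation}\label{dens}
\big\|2U^2-U|\Psi|^2\big\|_{L^{2s/(s+1)}(D_r)}\le C\|U\|_{L^{2s}(D_r)}\big(\|U\|_{L^{2}(D_r)}+\|\Psi\|^2_{L^4(D_r)}\big).
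\end{equation}
If $v$ is bounded and $s\alpha>-1$, then $U\in L^{2s}(D_1)\cap L^s(L_1)$, and so (L1) applies to $\mu$.

\begin{lm}\label{reduction}
Let $(u,\psi)$ be a solution of \eqref{global} with $\psi\in L^4(M,g)$. In the chart \eqref{chart} at $p$, put
$$v=u+\phi,\qquad\Psi=|x|^{\alpha/2}e^{\phi/2}\psi .$$
If $p\in\partial M$, extend these to $x_2<0$ by $v(x)=v(\bar x)$ and $\Psi(x)=J\Psi(\bar x)$, where $\bar x=(x_1,-x_2)$. If $p\in M^o$, replace $c$ by $0$. Then $(v,\Psi)$ is a regular solution of \eqref{local}.
\end{lm}

\begin{proof}
We apply \eqref{conformal} with $\varphi=\phi+\alpha\log|x|$. Away from $0$, the function $\log|x|$ is harmonic and has zero normal derivative on $L_1$. Hence, in the punctured chart,
$$-\Delta v=2U^2-U|\Psi|^2,\qquad\Dir\Psi=-U\Psi .$$
In the boundary case we also have $-\partial_2v=cU$ and \eqref{chiral} on $L_1\setminus\{0\}$. The jump of $\partial_2v$ under even reflection produces the term $2cU\,d\sigma$. The extended spinor is continuous across $L_1\setminus\{0\}$ by \eqref{chiral}, and $\Dir\Psi(x)=J(\Dir\Psi)(\bar x)=-U(x)\Psi(x)$ for $x_2<0$. Thus \eqref{local} holds in $D_1\setminus\{0\}$.

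By (L1), the difference between $v$ and the logarithmic potential of $\mu$ is a bounded harmonic function in $D_1\setminus\{0\}$. It is therefore harmonic in $D_1$. This gives both the first equation and the regularity of $v$ at $0$.
\end{proof}

Now let $(v_n,\Psi_n)$ satisfy \eqref{hyp}, and let $0<\delta\le\frac12$. Since $v_n\le e^{2v_n}\le CU_n^2$ on $D_1\setminus D_{1/2}$, integration over this annulus gives
\begin{equation}\label{an}
a_n\le C .
\end{equation}

Fix $\chi_1\in C_0^\infty(D_2)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $D_1$, and put $\chi_r(x)=\chi_1(x/r)$. Let $\eta(\delta)=\E_\infty(\overline D_\delta\setminus\{0\})$. As $\E_\infty$ is a finite measure, $\eta(\delta)\to0$ when $\delta\to0$. For every $r\in(0,\delta)$ we have
\begin{equation}\label{annulus}
\limsup_{n\to\infty}\E_n(D_\delta\setminus D_r)\le\eta(\delta),\qquad
\limsup_{n\to\infty}|\mu_n(D_\delta)-m|\le3\eta(\delta).
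\end{equation}
The first inequality holds because $\overline D_\delta\setminus D_r$ is compact. For the second, let $n\to\infty$ and then $r\to0$ in $|\mu_n(D_\delta)-\int\chi_r\,d\mu_n|\le3\E_n(D_\delta\setminus D_r)$.

Finally, let $w_n$ be either the logarithmic potential of $\mu_n|_{D_\delta}$ or its Green potential, that is, the solution of $-\Delta w_n=\mu_n$ in $D_\delta$ with zero boundary values. In both cases $\|w_n\|_{L^1(D_\delta)}\le C|\mu_n|(D_\delta)\le C$, and $h_n=v_n-w_n$ is harmonic in $D_\delta$. By \eqref{hyp} and the interior estimates for harmonic functions,
\begin{equation}\label{split}
v_n=w_n+h_n,\qquad|h_n-a_n|+|\nabla h_n|\le C_\delta\quad\text{in }D_{\delta/2}.
\end{equation}

\section{Blow-up Behavior}\label{blow}

In this section, we prove Theorem \ref{behavior}. The Dirac equation plays no role here, and the spinor enters only through its $L^4$ bound. We write $\mu=\mu^+-\mu^-$ for the Jordan decomposition.

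\begin{lm}\label{trunc}
Let $\mu$ be a measure on $D_\delta$ as in {\rm(L1)}, and let $w\in W^{1,2}_0(D_\delta)\cap C^0(\overline D_\delta)$ be its Green potential. For $0\le\lambda\le1$, put
$$W_\lambda=-\log(1-\lambda+\lambda e^{-w}),\qquad\omega_\lambda=\lambda e^{W_\lambda-w}\in[0,1].$$
Then $W_\lambda=0$ on $\partial D_\delta$, and $-\Delta W_\lambda\le\nu_\lambda$ for a measure $\nu_\lambda\ge0$ with
\begin{equation}\label{mass}
\nu_\lambda(D_\delta)=\lambda\mu(D_\delta)+\int_{D_\delta}\omega_\lambda\,d\mu^- .
\end{equation}
\end{lm}

\begin{proof}
Write $W_\lambda=F(w)$. Then $F(0)=0$, $F'(0)=\lambda$, $F'(w)=\omega_\lambda$ and $F''=-F'(1-F')\le0$. Testing $-\Delta w=\mu$ with $F'(w)\zeta$, where $\zeta\in C_0^\infty(D_\delta)$, gives
$$-\Delta W_\lambda=\omega_\lambda\mu-F''(w)|\nabla w|^2dx\le\omega_\lambda\mu^+-F''(w)|\nabla w|^2dx=:\nu_\lambda .$$
Testing with $\lambda-F'(w)\in W^{1,2}_0(D_\delta)$ gives
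$$-\int_{D_\delta}F''(w)|\nabla w|^2dx=\lambda\mu(D_\delta)-\int_{D_\delta}\omega_\lambda\,d\mu .$$
Adding $\int_{D_\delta}\omega_\lambda\,d\mu^+$ to both sides, we obtain \eqref{mass}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{behavior}:}
(i) Take $s$ and $\varepsilon$ from Lemma \ref{BMlemma}, and fix $\delta\le\frac12$ with $3\eta(\delta)<\varepsilon$. Let $r\in(0,\delta/2)$, to be chosen below independently of $n$. Since $m=0$, \eqref{annulus} shows that for all large $n$
\begin{equation}\label{small}
\mu_n(D_\delta)\le\varepsilon,\qquad\mu_n^-(D_\delta\setminus D_r)\le\varepsilon .
\end{equation}
Fix such an $n$. We apply Lemma \ref{trunc} to the Green potential $w_n$ of $\mu_n|_{D_\delta}$ and set
$$S(\lambda)=\int_{D_r}\omega_\lambda\,d\mu_n^- .$$
The function $S$ is continuous on $[0,1]$, and $S(0)=0$.

Suppose that $S(\lambda)\le\varepsilon$ for some $\lambda$. Then $\nu_\lambda(D_\delta)\le3\varepsilon$ by \eqref{mass} and \eqref{small}, so $W_\lambda$ satisfies \eqref{BMest}. By \eqref{an} and \eqref{split},
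\begin{equation}\label{weight}
\omega_\lambda U_n=\lambda|x|^\alpha e^{W_\lambda+h_n}\le C_\delta|x|^\alpha e^{W_\lambda}\quad\text{in }D_{\delta/2}.
\end{equation}
Since $\mu_n^-\le U_n|\Psi_n|^2dx+2|c|U_n\,d\sigma$, H\"older's inequality and \eqref{BMest} give
$$
S(\lambda)\le C_\delta\Big(\big\||x|^\alpha e^{W_\lambda}\big\|_{L^2(D_r)}\|\Psi_n\|_{L^4(D_1)}^2+2|c|\,\big\||x|^\alpha e^{W_\lambda}\big\|_{L^1(L_r)}\Big)\le C_*r^{1-1/s},
$$
where $C_*$ does not depend on $r$, $n$ or $\lambda$. We choose $r$ so that $C_*r^{1-1/s}<\varepsilon$.

With this choice, $S(\lambda)\le\varepsilon$ implies $S(\lambda)<\varepsilon$. Thus $S$ never takes the value $\varepsilon$, and $S(1)<\varepsilon$ by continuity. So \eqref{BMest} holds for $W_1=w_n$. As $\omega_1=1$, \eqref{weight} shows that $U_n$ is bounded in $L^{2s}(D_{\delta/2})$ and in $L^s(L_{\delta/2})$, uniformly in $n$. By \eqref{dens} and (L1), the logarithmic potentials of $\mu_n|_{D_{\delta/2}}$ are uniformly bounded. Now \eqref{split}, with $\delta/2$ in place of $\delta$, gives $|v_n-a_n|\le C$ in $D_{\delta/4}$.

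\medskip
(ii) Fix $\delta\le\frac12$ with $m-6\eta(\delta)>2\pi(1+\alpha)$, and let $0<r<\delta$. Denote by $\bar v_n(\rho)$ the mean of $v_n$ over $\partial D_\rho$. By \eqref{annulus}, for all large $n$,
$$-2\pi\rho\,\bar v_n'(\rho)=\mu_n(D_\rho)\ge2\pi(1+\alpha),\qquad r\le\rho\le\delta .$$
Hence $\rho^{1+\alpha}e^{\bar v_n(\rho)}$ is nonincreasing on $[r,\delta]$, and Jensen's inequality gives
$$C\ge\int_{D_\delta\setminus D_r}U_n^2\,dx\ge2\pi\int_r^\delta\rho^{2+2\alpha}e^{2\bar v_n(\rho)}\frac{d\rho}\rho\ge2\pi\delta^{2+2\alpha}e^{2\bar v_n(\delta)}\log\frac\delta r .$$
Since $r$ is arbitrary, $\bar v_n(\delta)\to-\infty$. Using the Green potential in \eqref{split}, we have $\bar v_n(\delta)=h_n(0)=a_n+O(1)$. Therefore $a_n\to-\infty$.
\qed

\section{Blow-up Value}\label{val}

In this section, we prove Theorem \ref{value}. It follows from an estimate for a single solution, which requires no smallness assumption.

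\begin{prop}[Pohozaev inequality]\label{poho}
Let $(v,\Psi)$ be a regular solution of \eqref{local} with $\E(D_1)\le\Lambda$, and let $0<4r\le\delta\le\frac12$. Write $v=w+h$, where $w$ is the logarithmic potential of $\mu|_{D_\delta}$. Then
$$
\big|\mu(D_\delta)^2-4\pi(1+\alpha)\mu(D_\delta)\big|\le C\Big(\E(D_\delta\setminus D_{r/2})^{1/2}+r\sup_{D_{2r}}|\nabla h|\Big),
$$
where $C$ depends only on $\Lambda$ and $\alpha$.
\end{prop}

\begin{proof}
Let $Z=x_1\partial_1+x_2\partial_2$, and let $\chi\in C_0^\infty(D_\delta\setminus\{0\})$ be real-valued. Away from $0$, the function $Zv$ is continuous, because only $\partial_2v$ jumps across $L_1$. Also, $U\Psi$ is locally Lipschitz there, so $\Psi\in W^{2,2}_{loc}(D_1\setminus\{0\})$ by ellipticity of $\Dir$. This justifies the integrations by parts below.

\medskip
\noindent{\bf Step 1.} We integrate $\chi(Zv+1+\alpha)$ against $\mu$. Since $(Zv+1+\alpha)U=ZU+U$ and $\Dir Z=Z\Dir+\Dir$, we have
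\begin{align*}
2(Zv+1+\alpha)U^2&=\operatorname{div}(U^2x),\\
(Zv+1+\alpha)U&=\partial_1(x_1U)\quad\text{on }L_1,\\
-(Zv+1+\alpha)U\Psi&=(\Dir+U)Z\Psi .
\end{align*}
Multiply the first two identities by $\chi$ and $2c\chi$, and pair the third with $\chi\Psi$. Since $\Dir+U$ is formally self-adjoint and $(\Dir+U)(\chi\Psi)=\nabla\chi\cdot\Psi$, integration by parts gives
\begin{equation}\label{P1}
\int\chi\,(Zv+1+\alpha)\,d\mu=R(\chi),
\end{equation}
where
$$R(\chi)=-\int U^2Z\chi\,dx-2c\int_{L_1}UZ\chi\,d\sigma+\int\la Z\Psi,\nabla\chi\cdot\Psi\ra\,dx .$$
The expression $R(\chi_\rho)$ makes sense for $0<\rho\le r$ as well, since $\nabla\chi_\rho$ is supported in $D_{2\rho}\setminus D_\rho$. We have $|x||\nabla\chi_\rho|\le C$, and $\|\Dir\Psi\|_{L^{4/3}}\le\|U\|_{L^2}\|\Psi\|_{L^4}$ on any annulus. So H\"older's inequality and (L2) yield
\begin{equation}\label{R}
|R(\chi_\rho)|\le C\,\E(D_{4\rho}\setminus D_{\rho/2})^{1/2}.
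\end{equation}

\medskip
\noindent{\bf Step 2.} We claim that
\begin{equation}\label{P2}
\int\chi\,Zw\,d\mu=-\frac1{4\pi}\iint H_\chi\,d\mu\,d\mu,\qquad H_\chi(x,y)=\frac{\la\chi(x)x-\chi(y)y,\,x-y\ra}{|x-y|^2},
\end{equation}
where double integrals are taken over $D_\delta\times D_\delta$. Let $w^k$ be the convolution of $w$ with a nonnegative radial mollifier supported in $D_{1/k}$. Then
$$\nabla w^k(x)=-\frac1{2\pi}\int_{D_\delta}\kappa_k(|x-y|)\frac{x-y}{|x-y|^2}\,d\mu(y),$$
where $\kappa_k(t)\in[0,1]$ is the mass of the mollifier in $D_t$. This kernel is bounded and antisymmetric. Exchanging $x$ and $y$ therefore gives \eqref{P2} with $w^k$ in place of $w$ and $\kappa_k(|x-y|)H_\chi$ in place of $H_\chi$.

Let $k\to\infty$. The right side converges because $H_\chi$ is bounded and $\mu$ has no atoms, so that the diagonal is a null set. Near the support of $\chi$, the function $w=v-h$ is Lipschitz, $\partial_1w$ is continuous, and $\partial_2w$ is continuous where $x_2\ne0$. Thus $\chi Zw^k\to\chi Zw$ boundedly and at every point, and the left side converges too.

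\medskip
\noindent{\bf Step 3.} Take $\chi=\chi_r-\chi_\rho$ in \eqref{P1} and \eqref{P2}, and let $\rho\to0$. The maps $x\mapsto\chi_\rho(x)x$ have a Lipschitz constant independent of $\rho$ and tend to zero uniformly. Hence $|H_{\chi_\rho}|\le C$, and $H_{\chi_\rho}\to0$ off the diagonal. Moreover $R(\chi_\rho)\to0$ by \eqref{R}. We obtain
\begin{equation}\label{P3}
(1+\alpha)\int\chi_r\,d\mu-\frac1{4\pi}\iint H_{\chi_r}\,d\mu\,d\mu=R(\chi_r)-\int\chi_r\,Zh\,d\mu .
\end{equation}
Since $\chi_r=1$ on $D_r$ and $H_{\chi_r}=1$ on $D_r\times D_r$,
$$\Big|\int\chi_r\,d\mu-\mu(D_\delta)\Big|+\Big|\iint H_{\chi_r}\,d\mu\,d\mu-\mu(D_\delta)^2\Big|\le C\,\E(D_\delta\setminus D_r).$$
The last term of \eqref{P3} is at most $6\Lambda r\sup_{D_{2r}}|\nabla h|$ in absolute value. Together with \eqref{R}, this proves the proposition.
\end{proof}

\noindent{\bf Proof of Theorem \ref{value}:}
By Proposition \ref{poho}, \eqref{annulus} and \eqref{split},
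$$\limsup_{n\to\infty}\big|\mu_n(D_\delta)^2-4\pi(1+\alpha)\mu_n(D_\delta)\big|\le C\eta(\delta)^{1/2}+C_\delta r .$$
Let $r\to0$ and then $\delta\to0$. By the second inequality in \eqref{annulus}, we get $m^2=4\pi(1+\alpha)m$.
\qed

\section{Energy quantization for the global problem}\label{glob}

In this section, we verify \eqref{hyp} at every point of $M$ and combine the two local theorems.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Fix a smooth conformal metric $g_0$ on $M$, and put $f_n=u_n-u_1$. In each chart $f_n=v_n-v_1$, with $v_n$ as in Lemma \ref{reduction}. We test \eqref{local}, using even test functions in the boundary charts. A partition of unity and the conformal invariance of the Dirichlet integral then give
\begin{equation}\label{weak}
\int_M\la\nabla f_n,\nabla\zeta\ra_{g_0}\,dv_{g_0}=\int_M\zeta\,d(\K_n-\K_1),\qquad\zeta\in W^{1,2}(M,g_0).
\end{equation}
The choice $\zeta=1$ shows that $\K_n(M)=\K_1(M)$. The interior part of $\K_n$ has bounded total variation by the Cauchy--Schwarz inequality, so $|c|\int_{\partial M}e^{u_n}d\sigma_g\le C$. Hence $\K_n$ and the measures $(e^{2u_n}+|\psi_n|_g^4)\,dv_g+|c|e^{u_n}d\sigma_g$ are bounded. We pass to a subsequence along which both converge weakly, and denote the limit of $\K_n$ by $\K$. Passing to a subsequence can only enlarge $\Sigma_1$.

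Let $a_n$ be the $g_0$-mean of $f_n$. Apply (L3) with $b$ equal to $\operatorname{sgn}(f_n-a_n)$ minus its mean, and insert the solution $\zeta$ in \eqref{weak}. This gives
$$\|f_n-a_n\|_{L^1(M,g_0)}\le C\,|\K_n-\K_1|(M)\le C .$$
In an interior chart $\mu_n=\K_n$. In a boundary chart $\mu_n$ is the sum of $\K_n$ and its mirror image. The energy measures are related in the same way. Thus \eqref{hyp} holds at every $p\in M$, with the same constants $a_n$, and
$$m=\K(\{p\})\quad\text{if }p\in M^o,\qquad m=2\K(\{p\})\quad\text{if }p\in\partial M .$$
By Theorem \ref{value}, $\K(\{p\})\in\{0,2\theta(p)\}$ for every $p$. Since $\min_M\theta>0$, the set $P$ of atoms of $\K$ is finite.

By Theorem \ref{behavior}(i), $u_n-a_n$ is locally uniformly bounded in $M\setminus P$. In view of \eqref{an}, this implies $\Sigma_1\subset P$, so $P\ne\emptyset$. At a point of $P$ we have $m=4\pi(1+\alpha)$, and Theorem \ref{behavior}(ii) gives $a_n\to-\infty$. Consequently $u_n\to-\infty$ locally uniformly in $M\setminus P$. By the $L^4$ bound on $\psi_n$, it follows that $|\K_n|\to0$ on compact subsets of $M\setminus P$. Therefore
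$$\K=\sum_{p\in P}2\theta(p)\,\delta_p,\qquad\K_1(M)=\lim_{n\to\infty}\K_n(M)=\sum_{p\in P}2\theta(p)>0 .$$
A point of $P\setminus Q$ contributes $4\pi$ if it lies in $M^o$ and $2\pi$ if it lies on $\partial M$. A point $q_j\in P$ contributes $4\pi(1+\alpha_j)$ if $j\le l$ and $2\pi(1+\alpha_j)$ if $j>l$. As $\K_n(M)$ is constant along the original sequence, this proves \eqref{values}.

For \eqref{conc}, it remains to check that $P\subset\Sigma_1$. If a subsequence of $u_n$ is bounded above near a point $p$, then along it $|\mu_n|(D_r)\le Cr^{1+\alpha}$ for small $r$, and so $p\notin P$. Hence, for $p\in P$, the supremum of $u_n$ over each neighborhood of $p$ tends to $+\infty$. A diagonal choice of points gives $p\in\Sigma_1$.
\qed

\end{document}
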